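\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title{Real zeros of CM forms and their zeros near the cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study the problem of Ghosh and Sarnak on real zeros of Hecke eigenforms for the CM forms attached to unramified Hecke characters of a fixed imaginary quadratic field.
  We prove unconditionally that every such form of large weight $k$ has $\gg \sqrt{k/(\log k\log\log k)}$ zeros on each of the lines $\Re z=0$ and $\Re z=1/2$.
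  This is the conjectured power of $k$, which for individual forms of level one has been obtained under the Lindel\"of Hypothesis.
  We also find the exact order of the number of real zeros in shrinking neighbourhoods of the cusp, and prove that the real parts of the zeros in these neighbourhoods equidistribute modulo one.
  Thus almost none of these zeros are real, whereas in level one almost all are conjectured to be.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Real zeros}

A Hecke cusp form $f$ of weight $k$ for $\SL_2(\mathbb Z)$ has about $k/12$ zeros on the modular surface.
By work of Rudnick \cite{Ru} and Holowinsky--Soundararajan \cite{HS}, they equidistribute as $k\to\infty$.
On the geodesics
\[
  \delta_1=\{iy:y>0\},\qquad \delta_2=\{1/2+iy:y>0\}
\]
the form is real-valued, so a sign change forces a zero to lie exactly on the geodesic.
Ghosh--Sarnak \cite{GS} called such zeros \emph{real}.
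They predicted from a random model that the number of real zeros has order $\sqrt k\log k$, and they proved that it is $\gg k^{1/4-1/80-\varepsilon}$.
Matom\"aki \cite{Ma} raised the exponent to $1/4-\varepsilon$.
Lester--Matom\"aki--Radziwi{\l\l} \cite{LMR} reached the exponent $1/2-\varepsilon$ for almost all forms, and for every form under the Generalized Lindel\"of Hypothesis.
See J\"a\"asaari \cite{Ja} for families of forms of half-integral weight.

For an individual form, the obstacle is that the Hecke eigenvalues might be very small for most integers up to $\sqrt k$.
We remove this obstacle for forms with complex multiplication.

Fix an imaginary quadratic field $K$ of discriminant $-D$ and class number $h$, with $w$ roots of unity.
Let $k\geq3$ with $k\equiv1\pmod w$, and let $\psi$ be any of the $h$ characters of the group of fractional ideals of $K$ such that
\[
  \psi((\alpha))=(\alpha/|\alpha|)^{k-1}\qquad(\alpha\in K^\times).
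\]
By Hecke (see \cite[Ch.~12]{Iw}), the series
\begin{equation}\label{eqn:f}
  f(z)=\sum_{n\geq1}\lambda(n)n^{(k-1)/2}e(nz),\qquad
  \lambda(n)=\sum_{\Nm\fa=n}\psi(\fa),
\end{equation}
is a cuspidal newform of weight $k$, level $D$ and nebentypus $\chi_{-D}$.
Here $e(z)=e^{2\pi iz}$.
For example, $K=\mathbb Q(i)$ gives
\[
  f(z)=\frac14\sum_{a,b\in\mathbb Z}(a+bi)^{k-1}e((a^2+b^2)z).
\]
Since $\psi(\bar\fa)=\overline{\psi(\fa)}$, the numbers $\lambda(n)$ are real, and $f$ is real-valued on $\delta_1$ and $\delta_2$.

\begin{theorem}\label{thm:real}
  Let $k$ be sufficiently large. Every form \eqref{eqn:f} has
  \[
    \gg_K\sqrt{\frac{k}{\log k\,\log\log k}}
  \]
  distinct zeros with $\Im z>1$ on each of $\delta_1$ and $\delta_2$.
\end{theorem}

\begin{remark}
  Theorem \ref{thm:real} falls short of the predicted order by a factor $(\log k)^{3/2}(\log\log k)^{1/2}$.
  There are no CM forms of level one, and we do not resolve the original level one conjectures of \cite{GS}.
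\end{remark}

\subsection{Zeros near the cusp}

For $Y\geq1$, let $Z(Y)$ be the number of zeros of $f$ with $\Im z>Y$, counted with multiplicity and modulo $z\mapsto z+1$.
Let $Z_j(Y)$ be the number of these on $\delta_j$, and let $Z(Y;I)$ be the number whose real part lies in an arc $I\subset\mathbb R/\mathbb Z$.
Put
\[
  M=\frac{k-1}{4\pi Y}.
\]

In level one, Ghosh--Sarnak \cite{GS} proved that $Z(Y)\asymp M$ for $\sqrt{k\log k}\ll Y<k/100$.
They conjectured that almost all zeros in these regions are real, so that equidistribution fails there completely.
In \cite{LMR} it is shown that, for almost all forms, a positive proportion of these zeros are real.

The mass of CM forms equidistributes on fixed regions, as in level one (Sarnak \cite{Sa}).
Near the cusp their zeros behave differently.
We first give the exact order of the number of real zeros.

\begin{theorem}\label{thm:order}
  There is a constant $C=C(K)$ such that, for every form \eqref{eqn:f} and
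  \[
    C\sqrt{k\log\log k}\leq Y\leq k/C,
  \]
  we have
  \[
    Z(Y)\asymp_K M,\qquad Z_1(Y)+Z_2(Y)\asymp_K\frac{M}{\sqrt{\log M}}.
  \]
  If also $\log M\geq(\log k)^{2/3+\varepsilon}$, where $\varepsilon>0$ and $k\geq k_0(K,\varepsilon)$, then
  \[
    Z_1(Y)\asymp_K Z_2(Y)\asymp_K\frac{M}{\sqrt{\log M}}.
  \]
  The lower bounds for real zeros hold without counting multiplicity.
\end{theorem}

Theorem \ref{thm:real} is the case $Y=C\sqrt{k\log\log k}$.
The next result describes the remaining zeros.

\begin{theorem}\label{thm:equi}
  Let $k\to\infty$, and let $Y=Y(k)$ satisfy $Y/\sqrt{k\log\log k}\to\infty$ and $Y/k\to0$.
  Then, uniformly in the form \eqref{eqn:f} and the arc $I$,
  \[
    Z(Y;I)=(|I|+o(1))M.
  \]
\end{theorem}

\begin{remark}
  The proof shows more. All but $o(M)$ of the zeros fall into groups, one for each gap $n<n'$ between consecutive norms of ideals.
  Such a group consists of $n'-n$ simple zeros, almost equally spaced around the cusp.
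\end{remark}

\subsection{Key ideas}

Following \cite{GS}, we look for heights at which one term of \eqref{eqn:f} outweighs all the others.
Following \cite{LMR}, we detect sign changes among these terms by the work of Matom\"aki--Radziwi{\l\l} on short intervals.
We use its version for sparsely supported functions \cite{MR}.
Two further inputs are needed, and both must be uniform in $k$.

The first is that $\lambda(p)$ takes both signs on primes much smaller than $k$.
This follows from Coleman's zero-free region \cite{Co} for $\psi$ and $\psi^2$, by the argument with which Huang \cite[\S\S3--4]{Hu} evaluated short sums of $\lambda(p)^2$ for dihedral Maass forms.

The second is that $\lambda(n)$ is rarely very small when $n$ is a norm.
If $\lambda(p)$ is tiny, then the angle of a prime above $p$ is close to a rational multiple of $\pi$ with denominator $O(k)$.
Many such primes would give two products of norm $k^{O(1)}$ whose angles are impossibly close (Lemma \ref{lemma:spacing}).
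This treats the primes above $(\log k)^4$, and linear forms in logarithms treat the rest.

\medskip

Section \ref{sec:prelim} collects the results that we quote.
The two inputs are proved in \S\ref{sec:signs} and \S\ref{sec:small}.
In \S\ref{sec:dominant} we show that most nonzero terms of \eqref{eqn:f} dominate at some height.
Theorems \ref{thm:order} and \ref{thm:equi} are proved in \S\ref{sec:real} and \S\ref{sec:equi}.

\medskip

From now on all constants may depend on $K$, but not on $k$ or $\psi$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hecke eigenvalues}

The function $\lambda$ is multiplicative, and $|\lambda(n)|\leq d(n)\leq n$.
If $p$ is ramified in $K$, then $\lambda(p^j)=\pm1$.
If $p$ is inert, then $\lambda(p^j)$ is $1$ for even $j$ and $0$ for odd $j$.

For each split prime $p$, fix a prime $\fp$ above $p$ and a generator $\pi_p$ of $\fp^h$.
Put $\gamma_p=\pi_p/\bar\pi_p$ and $\psi(\fp)=e^{i\theta_p}$. Then
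\begin{equation}\label{eqn:split}
  \psi(\fp)^{2h}=\gamma_p^{k-1},\qquad
  \lambda(p^j)=\frac{\sin((j+1)\theta_p)}{\sin\theta_p}.
\end{equation}
The number $\gamma_p$ has nonzero valuation at $\fp$, so neither it nor $\psi(\fp)$ is a root of unity.
Hence $\lambda(n)\neq0$ if and only if $n$ belongs to
\[
  \cN=\{\Nm\fa:\ 0\neq\fa\subset\mathcal O_K\}.
\]
The multiplicative functions
\[
  g_1(n)=\sgn\lambda(n),\qquad g_2(n)=(-1)^{n-1}\sgn\lambda(n)
\]
are therefore $\pm1$ on $\cN$ and zero elsewhere.

\subsection{Norms in short intervals}

The indicator function of $\cN$ is multiplicative.
By the theorem of Landau, in the general form due to Wirsing \cite{Wi},
\begin{equation}\label{eqn:landau}
  \cN(x):=\#\{n\in\cN:n\leq x\}\sim\frac{c_Kx}{\sqrt{\log x}},\qquad c_K>0.
\end{equation}

\begin{lemma}\label{lemma:sieve}
  Let $x\geq2$ and $1\leq G\leq x$.
  The number of $n\in\cN$ with $n\leq x$ that lie within distance $G$ of another element of $\cN$ is $O(Gx/\log x)$.
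\end{lemma}

\begin{proof}
  The upper bound sieve (see e.g. \cite{He}) gives, uniformly for $1\leq l\leq x$,
  \[
    \#\{n\leq x:\ n,\,n+l\in\cN\}\ll\Big(\frac{l}{\varphi(l)}\Big)^{O(1)}\frac{x}{\log x}.
  \]
  Now sum over $l\leq G$.
\end{proof}

\begin{lemma}\label{lemma:MR}
  Let $\eta>0$ and $X\geq X_0(\eta)$.
  There is a length $L\asymp_\eta\sqrt{\log X}$ with the following property.
  For every multiplicative function $g:\mathbb N\to[-1,1]$ supported on $\cN$, we have
  \[
    \Big|\frac1L\sum_{x<n\leq x+L}g(n)-\frac1X\sum_{X<n\leq2X}g(n)\Big|\leq\frac{\eta}{\sqrt{\log X}}
  \]
  for all but at most $\eta X$ integers $x\in[X,2X]$.
\end{lemma}

\begin{proof}
  This is a special case of \cite[Corollary 1.1]{MR}.
  Its hypothesis on the fixed set $\cN$ holds because the split primes have density $1/2$.
  We take $L$ to be a large constant multiple of
  $\prod_{p\leq X,\,p\notin\cN}(1-1/p)^{-1}\asymp\sqrt{\log X}$.
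\end{proof}

\subsection{The rule of signs}

\begin{lemma}\label{lemma:descartes}
  Suppose that the real power series $\sum s_mt^m$ converges for $|t|<1$ and is not identically zero.
  The number of its zeros in $(0,1)$, counted with multiplicity, is at most the number of sign changes in the sequence $(s_m)$.
\end{lemma}

\begin{proof}
  This is Laguerre's extension of Descartes' rule; see \cite[Part V, Ch.~1]{PS}.
\end{proof}

\section{Hecke L-functions and signs}\label{sec:signs}

\begin{lemma}\label{lemma:primes}
  Let $\varepsilon>0$, $k\geq k_0(\varepsilon)$ and $\exp((\log k)^{2/3+\varepsilon})\leq u\leq k$.
  For each choice of sign, there are $\gg u/\log u$ primes $p\in(u,2u]$ with $\pm\lambda(p)>0$.
  The implied constant does not depend on $\varepsilon$.
\end{lemma}

\begin{proof}
  Put $\mathcal L=(\log k)^{2/3}(\log\log k)^{1/3}$, and let $j\in\{1,2\}$.
  The character $\psi^j$ has trivial conductor and nonzero frequency $j(k-1)$.
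  By \cite[Theorem 2]{Co}, there is $c>0$ such that the entire function $L(s,\psi^j)$ has no zeros with
  $\Re s\geq1-2c/\mathcal L$ and $|\Im s|\leq2k$.
  The expansion of the logarithmic derivative in terms of nearby zeros \cite[Proposition 5.7]{IK} then gives
  \[
    \frac{L'}{L}(s,\psi^j)\ll(\log k)^2\qquad(1-c/\mathcal L\leq\Re s\leq2,\ |\Im s|\leq k).
  \]

  Fix a smooth function $W\geq0$ supported in $[1,2]$ with integral $1$.
  Apply Mellin inversion on the line $\Re s=1+1/\log k$, and move the part $|\Im s|\leq k$ to $\Re s=1-c/\mathcal L$.
  The Mellin transform of $W$ decays rapidly, so
  \[
    \sum_{\fa}\Lambda(\fa)\psi^j(\fa)W\Big(\frac{\Nm\fa}{u}\Big)
    \ll u(\log k)^2\exp\Big(-\frac{c\log u}{\mathcal L}\Big)+\frac uk=o(u).
  \]
  The ideals that are not split primes contribute $O(\sqrt u\log u)$.
  For split $p$ we have
  \[
    \lambda(p)=\psi(\fp)+\psi(\bar\fp),\qquad
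    \lambda(p)^2=2+\psi^2(\fp)+\psi^2(\bar\fp).
  \]
  By the prime number theorem for split primes, it follows that
  \[
    \sum_{p\ \mathrm{split}}\big(\lambda(p)^2\pm2\lambda(p)\big)(\log p)W(p/u)=(1+o(1))u.
  \]
  For $|t|\leq2$, the quantity $t^2\pm2t$ is at most $8$, and it is positive only if $\pm t>0$.
  The lemma follows.
\end{proof}

\begin{lemma}\label{lemma:bothsigns}
  Let $\varepsilon>0$, $k\geq k_0(\varepsilon)$ and $\exp((\log k)^{2/3+\varepsilon})\leq X\leq k$.
  Each of $g_1,g_2$ takes each of the values $\pm1$ at $\gg X/\sqrt{\log X}$ integers in $(X,2X]$.
  The implied constant does not depend on $\varepsilon$.
\end{lemma}

\begin{proof}
  Consider $n=mp$ with $m\in\cN$, $m\leq X^{1/3}$ and $X/m<p\leq2X/m$.
  The prime $p$ is odd and exceeds $m$.
  So $n$ determines $m$ and $p$, and $g_j(n)=g_j(m)\sgn\lambda(p)$.
  By Lemma \ref{lemma:primes} with $\varepsilon/2$, and by \eqref{eqn:landau}, the number of these $n$ with a prescribed value $g_j(n)=\pm1$ is
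  \[
    \gg\frac{X}{\log X}\sum_{m\in\cN,\ m\leq X^{1/3}}\frac1m\gg\frac{X}{\sqrt{\log X}}.\qedhere
  \]
\end{proof}

\section{Small Hecke eigenvalues}\label{sec:small}

\subsection{Linear forms in logarithms}

\begin{lemma}\label{lemma:baker}
  There is a constant $C_1$ such that, for every prime power $p^j\in\cN$,
  \[
    -\log|\lambda(p^j)|\leq C_1\log p\,\log((j+1)k).
  \]
\end{lemma}

\begin{proof}
  Only split primes need an argument. Put $m=(j+1)(k-1)$. By \eqref{eqn:split},
  \[
    |\lambda(p^j)|\geq\frac12|\psi(\fp)^{2(j+1)}-1|\geq\frac1{2h}|\gamma_p^m-1|.
  \]
  We have $|\gamma_p^m-1|\gg|m\log\gamma_p-2m'\log(-1)|$ for some integer $m'$ with $|m'|\leq m$, where the logarithms take their principal values.
  This linear form is nonzero, and $\gamma_p\in K$ has logarithmic height $O(\log p)$.
  By the theorem of Baker--W\"ustholz \cite{BW}, its absolute value is at least $\exp(-O(\log p\,\log2m))$.
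\end{proof}

\subsection{Spacing of angles}

Let $\mathcal B$ be the set of split primes with $|\lambda(p)|<k^{-6h}$.
We bound its size using the classical fact that distinct directions of short lattice vectors are well separated (compare \cite{RW} and \cite[\S6.2]{Hu}).

\begin{lemma}\label{lemma:spacing}
  Let $k$ be large and $(\log k)^4\leq x\leq k$.
  Then $\mathcal B$ has at most $x^{3/4}$ elements up to $x$.
\end{lemma}

\begin{proof}
  Suppose that it has $b>x^{3/4}$ such elements, and put $r=\lceil4\log k/\log x\rceil$.
  Then $k^4\leq x^r\leq k^5$ and $r\leq\log k\leq x^{1/4}$.
  The number of $r$-element subsets $S$ of $\mathcal B\cap[1,x]$ is
  \[
    \binom br\geq\Big(\frac br\Big)^r\geq x^{r/2}\geq k^2>2(k-1).
  \]

  For $p\in\mathcal B$, \eqref{eqn:split} gives
  \[
    |\gamma_p^{2(k-1)}-1|\leq h|\psi(\fp)^4-1|\leq2h|\psi(\fp)^2+1|=2h|\lambda(p)|<2hk^{-6h}.
  \]
  So $\gamma_S=\prod_{p\in S}\gamma_p$ lies within $2hrk^{-6h}$ of a $2(k-1)$-th root of unity.
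  Two distinct subsets $S,S'$ must give the same root, and then
  \begin{equation}\label{eqn:close}
    |\gamma_S-\gamma_{S'}|\leq4hrk^{-6h}.
  \end{equation}

  On the other hand, $\gamma_S/\gamma_{S'}=\alpha/\bar\alpha$, where
  \[
    \alpha=\prod_{p\in S}\pi_p\prod_{p\in S'}\bar\pi_p,\qquad|\alpha|\leq x^{hr}\leq k^{5h}.
  \]
  This quotient has nonzero valuation at $\fp$ for $p\in S\setminus S'$.
  Hence $\alpha-\bar\alpha$ is a nonzero integer of $K$, and
  \[
    |\gamma_S-\gamma_{S'}|=|\alpha-\bar\alpha|/|\alpha|\geq k^{-5h}.
  \]
  This contradicts \eqref{eqn:close} for large $k$.
\end{proof}

\subsection{The size of a typical eigenvalue}

\begin{lemma}\label{lemma:typical}
  Let $k$ be large, $2\leq x\leq k$ and $B>0$. Then
  \[
    \#\{n\in\cN:\ n\leq x,\ |\lambda(n)|<e^{-B}\}
    \ll\Big(\frac{\log k\,\log\log k}{B}+\frac1{\sqrt{\log k}}\Big)\frac{x}{\sqrt{\log x}}.
  \]
\end{lemma}

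\begin{proof}
  For a prime power $q\leq x$, write the number of $n\in\cN$ with $n\leq x$ and $q\,\|\,n$ as $\rho(q)x/\sqrt{\log x}$.
  Since $n/q\in\cN$, \eqref{eqn:landau} gives
  \begin{equation}\label{eqn:rho}
    \rho(q)\ll\frac1q\Big(\frac{\log x}{\log(2x/q)}\Big)^{1/2}\ll\frac{\sqrt{\log q}}{q}.
  \end{equation}
  The first bound, with Chebyshev's estimate on dyadic intervals, also gives
  \begin{equation}\label{eqn:rho2}
    \rho(p)\ll\frac1p\quad(p\leq\sqrt x),\qquad\sum_{\sqrt x<p\leq x}\rho(p)\ll1.
  \end{equation}

  Put $P=(\log k)^4$. By Lemma \ref{lemma:spacing} and \eqref{eqn:rho},
  \[
    \sum_{p\in\mathcal B,\ P<p\leq x}\rho(p)\ll P^{-1/8}=(\log k)^{-1/2}.
  \]
  So we may discard every $n$ that is exactly divisible by such a prime.
  By Lemma \ref{lemma:baker} and the definition of $\mathcal B$, the remaining $n\in\cN$ satisfy
  $-\log|\lambda(n)|\leq\sum_{q\|n}\ell(q)$, where
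  \[
    \ell(p^j)=\begin{cases}
      6h\log k,&\text{if $j=1$ and $p>P$,}\\
      C_1\log p\,\log((j+1)k),&\text{otherwise.}
    \end{cases}
  \]

  Now estimate $\sum_{q\leq x}\rho(q)\ell(q)$.
  The higher prime powers contribute $O(\log k)$ by \eqref{eqn:rho}.
  By \eqref{eqn:rho2}, the primes $p\leq P$ contribute $O(\log k\,\log P)$, and the primes $p>P$ contribute $O(\log k\,\log\log k)$.
  The total is $O(\log k\,\log\log k)$, and Markov's inequality completes the proof.
\end{proof}

\section{Dominant terms}\label{sec:dominant}

Write
\[
  \kappa=\frac{k-1}2,\qquad a_m(z)=\lambda(m)m^\kappa e(mz),\qquad y_n=\frac{\kappa}{2\pi n}.
\]
Note that $y_n>Y$ if and only if $n<M$.
We call $n\in\cN$ \emph{dominant} if
\begin{equation}\label{eqn:dominant}
  \sum_{m\neq n}|a_m(iy_n)|\leq\frac1k|a_n(iy_n)|.
\end{equation}

\subsection{Most norms are dominant}

\begin{lemma}\label{lemma:dominant}
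  For every $\beta>0$ there are $c>0$ and $X_0$ such that, if
  \begin{equation}\label{eqn:range}
    X_0\leq X\leq c\sqrt{k/\log\log k},
  \end{equation}
  then all but at most $\beta X/\sqrt{\log X}$ elements of $\cN\cap(X,2X]$ are dominant.
\end{lemma}

\begin{proof}
  We choose a small $\eta>0$, then a small $c$, and then a large $X_0$.
  The last choice forces $k$ to be large. Put
  \[
    G=\eta\sqrt{\log X},\qquad B=\frac{kG^2}{100X^2}.
  \]
  Since $X^{-2}\log X$ is decreasing, \eqref{eqn:range} gives
  \begin{equation}\label{eqn:B}
    B\geq\frac{\eta^2}{300c^2}\log k\,\log\log k.
  \end{equation}
  Discard the $n\in\cN\cap(X,2X]$ that lie within $G$ of another element of $\cN$, and those with $|\lambda(n)|<e^{-B}$.
  By Lemmas \ref{lemma:sieve} and \ref{lemma:typical}, their number is
  \[
    \ll\Big(\eta+\frac{c^2}{\eta^2}+\frac1{\sqrt{\log k}}\Big)\frac X{\sqrt{\log X}},
  \]
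  which we can make at most $\beta X/\sqrt{\log X}$.

  We show that every remaining $n$ is dominant. With $t=m/n$, we have
  \[
    \frac{|a_m(iy_n)|}{|a_n(iy_n)|}=\frac{|\lambda(m)|}{|\lambda(n)|}e^{-\kappa(t-1-\log t)},
    \qquad t-1-\log t\geq\frac{(t-1)^2}{2\max(1,t)}.
  \]
  Recall that $\kappa\geq k/3$.
  If $m\leq2n$, $m\neq n$ and $\lambda(m)\neq0$, then $|m-n|>G$, so
  \[
    \kappa(t-1-\log t)\geq\frac{kG^2}{48X^2}\geq2B.
  \]
  If $m>2n$, then $\kappa(t-1-\log t)\geq\kappa t/8\geq km/(48X)$.
  Since $|\lambda(m)|\leq m$ and $2B\leq k/50$, we obtain
  \[
    \sum_{m\neq n}\frac{|a_m(iy_n)|}{|a_n(iy_n)|}
    \leq e^B\Big(16X^2e^{-2B}+\sum_{m>2X}me^{-km/(48X)}\Big)\ll ke^{-B}.
  \]
  By \eqref{eqn:B}, this is less than $1/k$ for large $k$.
\end{proof}

\subsection{Zeros above a dominant term}

\begin{lemma}\label{lemma:above}
  If $n$ is dominant and $y_n\geq1$, then
  \[
    Z(y_n)=n-1,\qquad Z_j(y_n)\leq\cN(n)\quad(j=1,2).
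  \]
  Moreover, $f(iy_n)$ has sign $g_1(n)$, and $f(1/2+iy_n)$ has sign $-g_2(n)$.
\end{lemma}

\begin{proof}
  Put $F(t)=\sum_m a_m(iy_n)t^m$, so that $f(z)=F(e(z-iy_n))$.
  By \eqref{eqn:dominant} and Rouch\'e's theorem, $F$ has $n$ zeros in $|t|<1$.
  One of them is the simple zero at $t=0$, so $Z(y_n)=n-1$.
  The statement on signs is immediate from \eqref{eqn:dominant}.

  The real zeros correspond to the zeros in $(0,1)$ of
  \[
    \frac{F(\pm t)}{1-t}=\sum_ms_mt^m,\qquad s_m=\sum_{l\leq m}(\pm1)^la_l(iy_n).
  \]
  We have $s_m=s_{m-1}$ unless $m\in\cN$.
  By \eqref{eqn:dominant}, $s_m$ has constant sign for $m\geq n$.
  So $(s_m)$ has at most $\cN(n)$ sign changes, and Lemma \ref{lemma:descartes} applies.
\end{proof}

\section{Real zeros}\label{sec:real}

\subsection{Sign changes among dominant terms}

\begin{lemma}\label{lemma:changes}
  Let $\beta_0>0$. There are $c$ and $X_0$ such that the following holds in the range \eqref{eqn:range}.
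  Let $g$ be multiplicative, equal to $\pm1$ on $\cN$ and zero elsewhere.
  Suppose that $g$ takes each of the values $\pm1$ at least $\beta_0X/\sqrt{\log X}$ times in $(X,2X]$.
  Then $(X,2X]$ contains $\gg_{\beta_0}X/\sqrt{\log X}$ disjoint intervals, each containing dominant integers $n,n'$ with $g(n)\neq g(n')$.
\end{lemma}

\begin{proof}
  Apply Lemma \ref{lemma:MR} to $g$ and to $|g|$, with $\eta=\min(\beta_0/2,1/10)$, and put
  \[
    R=\frac{\beta_0L}{2\sqrt{\log X}}.
  \]
  The indicator function of $\{g=\pm1\}$ is $(|g|\pm g)/2$.
  So, for all but $X/5$ integers $x\in[X,2X]$, the function $g$ takes each of the values $\pm1$ at least $R$ times in $(x,x+L]$.

  Next apply Lemma \ref{lemma:dominant} with $\beta=\beta_0/40$.
  Any integer lies in at most $2L$ of the intervals $(x,x+L]$.
  Hence the number of integers $x\in[X,2X-L]$ for which $(x,x+L]$ contains at least $R$ non-dominant elements of $\cN$ is at most
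  \[
    \frac{2L}{R}\cdot\frac{\beta X}{\sqrt{\log X}}=\frac X{10}.
  \]
  At least $X/2$ integers $x\in[X,2X-L]$ remain, and for each of them $(x,x+L]$ contains dominant integers with both values of $g$.
  We can select $\gg X/L$ of these intervals that are pairwise disjoint.
\end{proof}

\subsection{Proof of Theorem \ref{thm:order}}

We take $C$ so large that $X=M$ and $X=M/3$ satisfy \eqref{eqn:range} in each of the applications below.

By \eqref{eqn:landau} and Lemma \ref{lemma:dominant}, there is a dominant $n\in(M,2M]$.
Since $y_n<Y$, Lemma \ref{lemma:above} gives
\[
  Z(Y)\leq2M,\qquad Z_j(Y)\leq\cN(2M)\ll\frac M{\sqrt{\log M}}.
\]

For the lower bounds put $X=M/3$, so that $y_n>Y$ for all $n\in(X,2X]$.
A dominant $n$ in this interval gives $Z(Y)\geq n-1\gg M$.
If $n,n'\in(X,2X]$ are dominant and $g_j(n)\neq g_j(n')$, then by Lemma \ref{lemma:above} the form $f$ vanishes on $\delta_j$ strictly between the heights $y_n$ and $y_{n'}$.
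Pairs taken from disjoint intervals give distinct zeros.

Consider first $g=g_1g_2$, which equals $(-1)^{n-1}$ on $\cN$.
The even elements of $\cN$ form the set $4\cN$ if $2$ is inert, and $2\cN$ otherwise.
So by \eqref{eqn:landau} the hypothesis of Lemma \ref{lemma:changes} holds with $\beta_0\gg1$.
If $g(n)\neq g(n')$, then $g_j(n)\neq g_j(n')$ for one value of $j$. Therefore
\[
  Z_1(Y)+Z_2(Y)\gg\frac M{\sqrt{\log M}}.
\]

Finally, suppose that $\log M\geq(\log k)^{2/3+\varepsilon}$ and $k\geq k_0(\varepsilon)$.
By Lemma \ref{lemma:bothsigns} with $\varepsilon/2$, the hypothesis of Lemma \ref{lemma:changes} holds for both $g_1$ and $g_2$, with $\beta_0\gg1$ independent of $\varepsilon$.
Hence $Z_j(Y)\gg M/\sqrt{\log M}$ for $j=1,2$.
This proves Theorem \ref{thm:order}, and with it Theorem \ref{thm:real}. \qed

\section{Equidistribution near the cusp}\label{sec:equi}

Call an interval $[n,n')$ a \emph{dominant gap} if $n<n'$ are consecutive elements of $\cN$ and both are dominant.

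\subsection{The zeros attached to a gap}

\begin{lemma}\label{lemma:gap}
  Let $k>5$, let $[n,n')$ be a dominant gap, and put $l=n'-n$.
  Modulo $z\mapsto z+1$, the form $f$ has $l$ simple zeros in $y_{n'}<\Im z<y_n$ such that every arc $I$ contains $l|I|+O(1)$ of their real parts.
\end{lemma}

\begin{proof}
  For $m<n$, the ratio $|a_m(z)/a_n(z)|$ is non-decreasing in $\Im z$.
  For $m>n'$, the ratio $|a_m(z)/a_{n'}(z)|$ is non-increasing.
  The terms with $n<m<n'$ vanish.
  So \eqref{eqn:dominant}, applied to $n$ and to $n'$, gives
  \begin{equation}\label{eqn:twoterms}
    |f(z)-a_n(z)-a_{n'}(z)|\leq\frac1k\big(|a_n(z)|+|a_{n'}(z)|\big)
    \qquad(y_{n'}\leq\Im z\leq y_n).
  \end{equation}

  The function $\zeta(z)=a_{n'}(z)/a_n(z)$ is a nonzero constant times $e(lz)$.
  Its modulus is at most $1/k$ at height $y_n$, and at least $k$ at height $y_{n'}$.
  So the set $|\zeta(z)+1|\leq1/2$ lies between these heights.
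  Modulo $1$ it has $l$ components.
  They are translates of one another by multiples of $1/l$, and each has horizontal width less than $1/l$.

  Each component contains one simple zero of $a_n+a_{n'}$.
  On its boundary $|a_n+a_{n'}|=|a_n|/2$, while the right side of \eqref{eqn:twoterms} is at most $5|a_n|/(2k)$.
  By Rouch\'e's theorem, each component contains exactly one zero of $f$.
\end{proof}

\subsection{Dominant gaps cover almost everything}

\begin{lemma}\label{lemma:cover}
  Suppose that $X\to\infty$ and $X=o(\sqrt{k/\log\log k})$.
  Then the dominant gaps with both endpoints in $(X,2X]$ have total length $(1+o(1))X$.
\end{lemma}

\begin{proof}
  Fix a small $\eta>0$, and apply Lemma \ref{lemma:MR} to the indicator function of $\cN$.
  By \eqref{eqn:landau}, for all but $O(\eta X)$ integers $x\in[X+L,2X-L]$, both $(x-L,x]$ and $(x,x+L]$ meet $\cN$.
  Such an $x$ lies in a dominant gap with endpoints in $(X,2X]$, unless it is within $L$ of a non-dominant element of $\cN\cap(X,2X]$.

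  By Lemma \ref{lemma:dominant} there are $o(X/\sqrt{\log X})$ non-dominant elements.
  As $L\ll_\eta\sqrt{\log X}$, they exclude only $o(X)$ values of $x$.
  Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:equi}}

The hypotheses say that $M\to\infty$ and $M=o(\sqrt{k/\log\log k})$.
Apply Lemma \ref{lemma:cover} with $X=M/2^j$ for $1\leq j\leq J$, where $J$ is fixed but arbitrarily large.
This shows that the dominant gaps with endpoints in $[1,M]$ have total length $(1+o(1))M$.
Their number is at most $\cN(M)=o(M)$.
The zeros attached to them by Lemma \ref{lemma:gap} are distinct and lie above height $Y$.
Hence, uniformly in $I$,
\begin{equation}\label{eqn:lower}
  Z(Y;I)\geq(|I|-o(1))M.
\end{equation}

Lemma \ref{lemma:cover} with $X=M$ gives a dominant $n$ with $M<n\leq(1+o(1))M$.
So $Z(Y)\leq(1+o(1))M$ by Lemma \ref{lemma:above}.
Applying \eqref{eqn:lower} to the complement of $I$, we obtain $Z(Y;I)\leq(|I|+o(1))M$.
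This proves Theorem \ref{thm:equi}. \qed

\begin{thebibliography}{99}

\bibitem{BW}
A. Baker and G. W\"ustholz,
\emph{Logarithmic forms and group varieties},
J. Reine Angew. Math. \textbf{442} (1993), 19--62.

\bibitem{Co}
M. D. Coleman,
\emph{A zero-free region for the Hecke $L$-functions},
Mathematika \textbf{37} (1990), 287--304.

\bibitem{GS}
A. Ghosh and P. Sarnak,
\emph{Real zeros of holomorphic Hecke cusp forms},
J. Eur. Math. Soc. \textbf{14} (2012), 465--487.

\bibitem{He}
K. Henriot,
\emph{Nair--Tenenbaum bounds uniform with respect to the discriminant},
Math. Proc. Cambridge Philos. Soc. \textbf{152} (2012), 405--424; erratum, \textbf{157} (2014), 375--377.

\bibitem{HS}
R. Holowinsky and K. Soundararajan,
\emph{Mass equidistribution for Hecke eigenforms},
Ann. of Math. (2) \textbf{172} (2010), 1517--1528.

\bibitem{Hu}
B. Huang,
\emph{Sup-norm and nodal domains of dihedral Maass forms},
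Comm. Math. Phys. \textbf{371} (2019), 1261--1282.

\bibitem{Iw}
H. Iwaniec,
\emph{Topics in classical automorphic forms},
Grad. Stud. Math. 17, Amer. Math. Soc., 1997.

\bibitem{IK}
H. Iwaniec and E. Kowalski,
\emph{Analytic number theory},
Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{Ja}
J. J\"a\"asaari,
\emph{On the real zeroes of half-integral weight Hecke cusp forms, II},
arXiv:2601.15268.

\bibitem{LMR}
S. Lester, K. Matom\"aki and M. Radziwi{\l\l},
\emph{Small scale distribution of zeros and mass of modular forms},
J. Eur. Math. Soc. \textbf{20} (2018), 1595--1627.

\bibitem{Ma}
K. Matom\"aki,
\emph{Real zeros of holomorphic Hecke cusp forms and sieving short intervals},
J. Eur. Math. Soc. \textbf{18} (2016), 123--146.

\bibitem{MR}
K. Matom\"aki and M. Radziwi{\l\l},
\emph{Multiplicative functions in short intervals II},
arXiv:2007.04290.

\bibitem{PS}
G. P\'olya and G. Szeg\H{o},
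\emph{Problems and theorems in analysis II},
Springer, 1976.

\bibitem{Ru}
Z. Rudnick,
\emph{On the asymptotic distribution of zeros of modular forms},
Int. Math. Res. Not. (2005), no.~34, 2059--2074.

\bibitem{RW}
Z. Rudnick and E. Waxman,
\emph{Angles of Gaussian primes},
Israel J. Math. \textbf{232} (2019), 159--199.

\bibitem{Sa}
P. Sarnak,
\emph{Estimates for Rankin--Selberg $L$-functions and quantum unique ergodicity},
J. Funct. Anal. \textbf{184} (2001), 419--453.

\bibitem{Wi}
E. Wirsing,
\emph{Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen},
Math. Ann. \textbf{143} (1961), 75--102.

\end{thebibliography}

\end{document}
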